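# Bandit auctions beyond separability and monotone hazard rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakade, Lobel and Nazerzadeh showed that a virtual Gittins index auction is revenue-optimal when the environment is separable, values are concave in the initial type, and hazard rates are monotone. Under these assumptions the seller gains nothing by monitoring the bidders' private experience. We extend their theorem to a class that includes nonlinear, non-separable Markov values. We then drop the concavity and hazard-rate assumptions and determine what monitoring is worth in separable environments with nonnegative values. In the additive model the worst-case revenue ratio is exactly 2. In the multiplicative (sponsored search) model, with $k$ bidders and discount factor $\delta$, it is $\Theta\big(1+\sqrt{\log\min\{k,1/(1-\delta)\}}\big)$, and an explicit family of index auctions achieves this guarantee.

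## 1. Model and results

### 1.1 Model

We use the model of [KLN10]. One item is available in each period $t=0,1,\dots$. Values and payments in period $t$ have weight $w_t=(1-\delta)\delta^t$, where $0<\delta<1$.

Bidder $i\in\{1,\dots,k\}$ has a bounded private type $\theta_i\ge0$. She also has a Markov chain of states $s_{i,0},s_{i,1},\dots$, which advances only when she receives the item. We call each such allocation a *use*. The initial state is fixed, and all types and chains are independent.

A state $s=(e,\rho)$ has a private part $e$ and a public part $\rho$. The law of the next public state depends only on the current public state. State spaces are standard Borel, and we may assume that states record their own histories. A use is worth $v_i(\theta_i,s)$, a bounded measurable function. We often omit the subscript $i$.

Let $\mathrm{Opt}$ be the supremum of expected revenue over Bayesian incentive compatible mechanisms that give every type nonnegative expected utility. Let $\mathrm{Mon}\ge\mathrm{Opt}$ be the same supremum when the seller also observes private experience, but not types.

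Call a direct mechanism *periodically truthful* if the following holds after every history, conditional on all true current types and states. If the others report truthfully from now on, then truthful reporting is optimal and gives nonnegative continuation utility. This is periodic ex post incentive compatibility and individual rationality as in [KLN10].

### 1.2 Previous results

The main theorem of [KLN10] assumes monotone hazard rates and one of the forms
$$v=A(\theta,\rho)+B(e,\rho)\qquad\text{or}\qquad v=A(\theta)B(e,\rho)-C(\rho).$$
Here $B,C\ge0$, and $A$ is nondecreasing in $\theta$ and respectively concave or log-concave. The conclusion is that a periodically truthful virtual index mechanism earns $\mathrm{Opt}=\mathrm{Mon}$. The journal version [KLN13] also treats non-bandit dynamics, but keeps separability and the hazard-rate assumption.

Pavan, Segal and Toikka [PST14] characterize implementability in Markov environments by a condition on the allocation rule. They derive an optimal bandit auction for values with additive increments and monotone hazard rates. Eső and Szentes [ES07, ES17] show that later private information is costless when the allocation that is optimal under monitoring remains implementable.

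Krähmer and Strausz [KS15] show that such information can be costly when types are discrete. Battaglini and Lamba [BL19] and Yang [Y26] study single-agent problems in which the first-order approach fails. I know of no earlier worst-case bound on $\mathrm{Mon}/\mathrm{Opt}$ for arbitrary type distributions.

### 1.3 Exact optimality without separability

For Theorem 1, assume that each type has a positive density $f$ on an interval $(\underline\theta,\overline\theta)$. Assume also that $v$ is nondecreasing and differentiable in $\theta$, with bounded derivative, as in [KLN10]. Put
$$h=(1-F)/f,\qquad \psi(\theta,s)=v(\theta,s)-h(\theta)\,\partial_\theta v(\theta,s).$$

**Condition (A).** There is an upper interval of *active* types. Inactive types have $\psi\le0$. Active types have
$$\psi(\theta,s)=\alpha(\theta)\,[v(\theta,s)-\pi(\theta,\rho)].$$
Here $\alpha>0$ is nondecreasing. The function $\pi$ is nonincreasing in $\theta$, bounded below, and bounded for each fixed $\theta$.

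**Condition (M).** Private experience consists of i.i.d. shocks $\varepsilon_n$, independent of the public chain, and
$$v(\theta,s_n)=u(x_n,\rho_n),\qquad x_0=\theta,\qquad x_{n+1}=\gamma(x_n,\rho_{n+1},\varepsilon_{n+1}).$$
The variable $x$ lies in a compact interval $I$. The functions $u$ and $\gamma$ are $C^1$ and nondecreasing in $x$, with $u,u_x$ bounded and $\gamma_x\le1$. Finally, $\psi(\theta,s_n)=\Psi_n(x_0,\dots,x_n;\rho_n)$, where the functions $\Psi_n$ are nondecreasing in each $x_m$ and uniformly bounded for each fixed $x_0$.

**Theorem 1.** Suppose each bidder satisfies (A) or (M); different bidders may satisfy different conditions. Then the Gittins index policy for the rewards $\psi_i$ is implemented by a periodically truthful auction in which only the current winner pays. Its revenue is $\mathrm{Opt}=\mathrm{Mon}$.

This contains the theorem of [KLN10]. In their additive case take $\alpha=1$ and $\pi=h\,\partial_\theta A$. In their multiplicative case take $\alpha=1-hA'/A$ and $\pi=(1/\alpha-1)C$, with a type active when $\alpha>0$.

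Condition (M) covers, for example, $v=u(x_n)$ with $x_{n+1}=g(x_n)+\varepsilon_{n+1}$, where $u,g$ are increasing and concave, $g'\le1$, and $h$ is nonincreasing. Indeed,
$$\Psi_n=u(x_n)-h(x_0)\,g'(x_0)\cdots g'(x_{n-1})\,u'(x_n).$$
Take $u(x)=x$, $g(x)=x-x^2/2$ on $[0,1]$, and shocks uniform on $[0,1/2]$. After two uses, $v$ depends on $\varepsilon_2$, while $\partial_\theta v$ depends on $\varepsilon_1$ but not on $\varepsilon_2$. In both separable forms, $\partial_\theta v$ is affine in $v$ for fixed $(\theta,\rho)$. So this example is not separable.

### 1.4 Arbitrary distributions

The next two theorems allow any bounded type distributions, including ones with atoms and gaps.

**Theorem 2.** Suppose $v_i=A_i(\theta_i,\rho)+B_i(e,\rho)\ge0$, with $A_i$ nondecreasing in $\theta_i$. Then $\mathrm{Mon}\le2\,\mathrm{Opt}$. For every $k$ and $\delta$, the constant 2 is best possible.

Call an environment *linear* if $v_i=\theta_i b_i(s)+d_i(s)$ with $b_i,d_i\ge0$ bounded. Both coefficients may depend on private experience, so such values need not be separable. Every multiplicative environment with $B\ge0$, nondecreasing $A$ and nonnegative values is linear: rename $A(\theta)-A(0)$ as the type.

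Section 5 defines *reserve–entry auctions*. They are periodically truthful Gittins index auctions with a common reserve price and one entry threshold per bidder. Let $\mathrm{RE}\le\mathrm{Opt}$ be the supremum of their revenues.

**Theorem 3.** Let $N=\min\{k,1/(1-\delta)\}$.

1. Every linear environment satisfies $\mathrm{Mon}\le(21+8\sqrt{\ln N})\,\mathrm{RE}$.
2. If each function $y\mapsto y\Pr(\theta_i\ge y)$ is also nonincreasing beyond its largest maximizer, then $\mathrm{Mon}\le9\,\mathrm{RE}$. This includes all Myerson-regular distributions.
3. For every $k$ and $\delta$, some environment with $v_i=\theta_i b_i(e)\ge0$ has
$$\mathrm{Mon}/\mathrm{Opt}\ \ge\ \tfrac1{32}\Big(\sqrt{\tfrac12\log_2N}-\tfrac52\Big).$$
4. If negative values $\theta B(e)-C(\rho)$ are allowed, the ratio is unbounded, even for $k=1$ and fixed $\delta$.

All lower bounds in Theorems 2 and 3 hold even for types with positive densities on an interval. They apply to all mechanisms, including randomized ones. We do not identify the exact optimal mechanism when $\mathrm{Opt}<\mathrm{Mon}$.

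## 2. Facts about Gittins indices

For a bounded reward $\xi$ on one bidder's states, define
$$G^\xi(s)=\sup_{\tau\ge1}\frac{\mathbb E_s\sum_{n<\tau}\delta^n\xi(s_n)}{\mathbb E_s\sum_{n<\tau}\delta^n},\qquad X^\xi=\min_{n\le T}G^\xi(s_n).$$
Here $\tau$ ranges over stopping times, and $T$ is an independent variable with $\Pr(T=n)=w_n$. Different bidders use independent copies of $T$. Different rewards of one bidder use the same copy. Both $G^\xi$ and $X^\xi$ are nondecreasing and positively homogeneous in $\xi$.

We use the following classical results [G79, W80], in Weber's prevailing-charge form [W92].

**(G1)** Let $z\ge0$. From any state, $\mathbb E\sum_{n<\tau}w_n(\xi(s_n)-z)$ is maximized by stopping when first $G^\xi\le z$, and also by stopping when first $G^\xi<z$. From the initial state the maximum is $\mathbb E(X^\xi-z)^+$.

**(G2)** With rewards $\xi_1,\dots,\xi_k$ and idling allowed, the optimal expected discounted reward is
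$$W(\xi)=\mathbb E\max(0,X^{\xi_1},\dots,X^{\xi_k}).$$
It is attained by serving a bidder whose index has the largest running minimum, breaking ties by a fixed priority, and idling if no running minimum is positive. This is the usual index policy.

## 3. From stopping contracts to auctions

We show that competing against other bandits is equivalent to facing a mixture of constant cutoffs. The construction builds on Weber's prevailing charges. Kleinberg, Waggoner and Weyl [KWW16] use related descending bids in search problems.

A *bid* is a number labelled by its owner. Bids are ordered by their numbers, with ties broken by a fixed priority. The seller always bids 0 and wins ties. A *cutoff* for $i$ is either the seller's bid or a positive bid of another bidder. In formulas we identify a bid with its number.

A bidder's *record* $H$ lists her reports and public states at her previous uses. Suppose we are given a score $\Gamma(H,m,\rho)$ and prices $p(z;H,m,\rho)$, where $m$ is her current report of $(\theta,e)$ and $z$ is a cutoff beaten by the score. Prices must be measurable, uniformly bounded below, and bounded as functions of $z$.

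**The contract $\mathcal C(z)$.** This is a one-bidder game. Before each use she may quit or report. If her score beats $z$, she receives the use and pays $p(z;H,m,\rho)$. Otherwise the contract ends forever. The contract is *truthful* if reporting truthfully and never quitting is optimal from every record at which it is still running, for every true type and state.

**The auction.** Every bidder reports in every period. Her bid is the minimum of all her scores so far. The highest bid wins, and the item is withheld if the seller wins. A winning bidder pays
$$\mathbb E\sum_{l\ge0}w_l\,p(z_l;H,m,\rho).\tag{1}$$
Here $z_0,z_1,\dots$ are the winning bids that would occur from now on if she were absent and the others were truthful. The expectation is computed from the others' records, bids, public states and current reports.

**Lemma 4.** If all contracts are truthful, the auction is periodically truthful. Under truthful play, conditional on the types, bidder $i$'s expected utility and payment are those of $\mathcal C(z)$ for a random cutoff $z$ independent of her experience. The number $z$ has the law of
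$$\max\big(0,\max_{j\ne i}\hat X_j\big),\tag{2}$$
where $\hat X_j$ is $j$'s bid after $T_j$ uses and the $T_j$ are independent copies of $T$.

*Proof.* Fix any history and all true current types and states, and restart time at 0. Suppose the others are truthful from now on. Sample their future experience in advance. This determines the nonincreasing sequence $z_0,z_1,\dots$ of winning bids without $i$.

The others' states and bids are frozen when $i$ wins. So, whatever she does, the highest opposing bid after she has lost $l$ periods is $z_l$.

Fix any strategy for $i$. Let her further win number $a=0,1,\dots$ occur after $L_a$ losses, with $L_a=\infty$ if it never occurs. Let $v_a$ be its value and $p_a(\cdot)$ its price function. This win has weight $w_a\delta^{L_a}$. By (1) and the tower property, her continuation utility is
$$\mathbb E\sum_a w_a\delta^{L_a}\sum_{l\ge0}w_l\big[v_a-p_a(z_{L_a+l})\big]
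=\sum_{l\ge0}w_l\,\mathbb E\sum_{a:\,L_a\le l}w_a\big[v_a-p_a(z_l)\big].\tag{3}$$
The rearrangement is valid because the brackets are uniformly bounded above.

Fix $l$ and condition on the others' sampled experience. If the minimum of $i$'s past scores does not beat $z_l$, the inner sum on the right is empty for every strategy.

Otherwise $\mathcal C(z_l)$ is still running at her record, and the inner sum is the payoff of a feasible strategy in that contract. Indeed, at each win with $L_a\le l$ her score beats $z_{L_a}$, and hence $z_l$. Whether that win occurs, and what she reports at it, do not depend on her later experience. The expected inner sum is therefore at most her truthful value in $\mathcal C(z_l)$.

If she is truthful, then $L_a\le l$ exactly when her bid for use $a$ beats $z_l$. This is exactly when the contract grants that use. So truthful play attains the upper bounds for all $l$ simultaneously. These bounds are nonnegative because quitting is allowed. Hence the auction is periodically truthful.

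Identity (3) also holds for payments alone, so we may take $z=z_T$. Fix $y\ge0$, and let $n_j$ count the $n\ge0$ for which $j$'s bid after $n$ uses exceeds $y$. Exactly $\sum_{j\ne i}n_j$ of the $z_l$ exceed $y$. Conditional on experience,
$$\Pr(z_T\le y)=\prod_{j\ne i}\delta^{n_j}=\prod_{j\ne i}\Pr(\hat X_j\le y).$$
This proves (2). ∎

The same count, with no bidder removed, shows that the total expected discounted number of uses is $\Pr(\max_j\hat X_j>0)$.

## 4. Proof of Theorem 1

Consider any incentive compatible mechanism, with or without monitoring. Let $U_i(\theta_i)$ be interim utility, and let $1_{it}$ indicate that $i$ wins in period $t$. A bidder can imitate another type while reporting her true experience. The envelope theorem [MS02] therefore shows that $U_i$ is Lipschitz, with
$$U_i'(\theta_i)=\mathbb E\Big[\sum_tw_t1_{it}\,\partial_\theta v_i\ \Big|\ \theta_i\Big]\quad\text{almost everywhere}.$$
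Integration by parts gives, as in [KLN10],
$$\text{Revenue}=\mathbb E\sum_{i,t}w_t1_{it}\psi_i-\sum_iU_i(\underline\theta_i+).\tag{4}$$
Thus $\mathrm{Mon}\le\mathbb E_\theta W(\psi(\theta,\cdot))$.

By Lemma 4, (G2) and (4), it suffices to construct truthful contracts with two properties:

- The truthful score is the Gittins index of $\psi(\theta,\cdot)$. It may be replaced by 0 if $\psi(\theta,\cdot)\le0$.
- Initial utility is $O(\theta-\underline\theta)$, uniformly in the cutoff.

Fix a cutoff $z$.

### Contracts under (A)

Let $r$ be the type reported for the first use. If $r$ is inactive, the score is 0. Otherwise, at the current report $(\hat\theta,\hat s)$, the score is
$$\alpha(r)\,G^{v(\hat\theta,\cdot)-\pi(r,\cdot)}(\hat s).$$
Each use costs $z/\alpha(r)+\pi(r,\rho)$. The first use also carries a fee, defined below. After the first use, (G1) shows that truthful reports produce an optimal stopping rule at these prices.

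Let $S(\theta,r)$ be type $\theta$'s optimal stopping value at these prices, without the fee. An optimal stopping time is
$$\tau(\theta,r)=\min\{n:\ G^{v(\theta,\cdot)-\pi(r,\cdot)}(s_n)\le z/\alpha(r)\}.$$
For inactive $r$ put $S=\tau=0$. On every path, $\tau$ is nondecreasing in both arguments. Hence
$$D(\theta,r)=\mathbb E\sum_{n<\tau(\theta,r)}w_n\,\partial_\theta v(\theta,s_n)$$
is nonnegative, bounded, and nondecreasing in $r$. By the envelope theorem, $S(\theta,r)-S(r,r)=\int_r^\theta D(y,r)\,dy$.

Put $U(\theta)=\int_{\underline\theta}^\theta D(y,y)\,dy$. Add $[S(r,r)-U(r)]/w_0$ to the first price. Type $\theta$, if served after reporting $r$, obtains at most
$$U(r)+\int_r^\theta D(y,r)\,dy\ \le\ U(\theta).$$
If not served, she obtains $0\le U(\theta)$.

Truthful reporting yields exactly $U(\theta)$ when she is served. When it leads to immediate refusal, $\tau(y,y)=0$ for all $y\le\theta$, so $U(\theta)=0$. The contract is therefore truthful and has both required properties.

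### Contracts under (M)

Counted in uses, the process $x_n$ is exogenous. We can therefore apply the monotonicity argument of [PST14], which we give in full. See also [KrS15] on implementing stopping rules.

We use only the value of $x_n$ implied by a report. So treat a report as an arbitrary $y\in I$, or an arbitrary type if $n=0$. Suppress public states and write $H=(y_0,\dots,y_{n-1})$.

The score is the Gittins index of the rewards $\Psi$ at the path $(H,y)$, with the future generated from $x_n=y$. For fixed future shocks and public states, every future reward is nondecreasing in each coordinate of $(H,y)$. So the score is nondecreasing in each coordinate too.

Let $\chi_n(y_0,\dots,y_n)$ indicate that all scores up to step $n$ beat $z$. It is coordinatewise nondecreasing. Define
$$D_n(H,y,x)=\mathbb E\Big[\sum_{m\ge n}\delta^{m-n}\chi_m(H,y,x_{n+1},\dots,x_m)\,u_x(x_m)\frac{\partial x_m}{\partial x_n}\ \Big|\ x_n=x\Big].$$
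This is nonnegative, uniformly bounded, and nondecreasing in $y$. Writing $x'=\gamma(x,\rho_{n+1},\varepsilon_{n+1})$, we have
$$D_n(H,y,x)=\chi_n(H,y)u_x(x)+\delta\,\mathbb E\big[D_{n+1}((H,y),x',x')\,\gamma_x\big].\tag{5}$$
Set
$$V_n(H,x)=\int^xD_n(H,a,a)\,da,\qquad Q_n(H,y,x)=\chi_n(H,y)u(x)+\delta\,\mathbb EV_{n+1}((H,y),x').$$
The lower limit of the integral is $\underline\theta$ for $n=0$ and $\min I$ otherwise. By (5) and a monotone change of variables, $Q_n(H,y,\cdot)$ is an indefinite integral of $D_n(H,y,\cdot)$.

Charge the bounded price $p_n(H,y)=Q_n(H,y,y)-V_n(H,y)$. If $\chi_n(H,y)=0$, both terms vanish, the second by monotonicity of $\chi_n$. So nothing is charged on refusal. For all $x,y$,
$$Q_n(H,y,x)-p_n(H,y)=V_n(H,y)+\int_y^xD_n(H,y,a)\,da\ \le\ V_n(H,x),$$
with equality at $y=x$. Also $V_n\ge0$, so quitting is no better.

Iterating this Bellman inequality, using boundedness and $\delta<1$, shows that truthful reporting is optimal from every record. Initial utility is $(1-\delta)V_0(\theta)=O(\theta-\underline\theta)$. This proves Theorem 1. ∎

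## 5. Reserve–entry auctions

Assume now only that $v_i$ is nonnegative and nondecreasing in $\theta_i\in[0,\overline\theta_i]$. Write
$$X_i(y)=X^{v_i(y,\cdot)},\qquad q_i(y)=\Pr(\theta_i\ge y),\qquad d_i=v_i(0,\cdot).$$

Fix a reserve $c\ge0$ and entry thresholds $\beta_i$. The auction $\mathcal A(c,\beta)$ is obtained from Section 3 with these scores and prices:

- If $i$'s type report for her first use is below $\beta_i$, her score is 0. Otherwise she is an *entrant*, with score $G^{v_i(\hat\theta,\cdot)}(\hat s)-c$.
- At cutoff $z$, each use costs $c+z$. The first costs an additional $S(\beta_i)/w_0$, where $S(y)=\mathbb E(X_i(y)-c-z)^+$.

Fees that depend on the competition appear in static auctions in [Y15, CDW16].

These contracts are truthful. After the first use this follows from (G1). Initially, being served gives type $\theta$ at most $S(\theta)-S(\beta_i)$, and $S$ is nondecreasing. Types below $\beta_i$ therefore prefer to stay out. Other types attain this nonnegative bound by reporting truthfully; if they are refused at once, then $S(\theta)=S(\beta_i)=0$. By Lemma 4, the auction is periodically truthful.

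**Lemma 5.** Let $P$ be the probability that some entrant has $X_i(\theta_i)>c$. Then
$$\mathrm{Rev}\,\mathcal A(c,\beta)\ \ge\ cP+(1-P)\sum_iq_i(\beta_i)\,\mathbb E(X_i(\beta_i)-c)^+,\tag{6}$$
$$\mathrm{Rev}\,\mathcal A(0,0)\ \ge\ W(d).\tag{7}$$

*Proof.* By (2), $c+z$ has the law of $Z_i$, the maximum of $c$ and the other entrants' $X_j(\theta_j)$.

Total discounted use is $P$, so payments other than fees total at least $cP$. Bidder $i$'s expected fee is $q_i(\beta_i)\mathbb E(X_i(\beta_i)-Z_i)^+$. The variable $Z_i$ is independent of her type and experience, and equals $c$ with probability at least $1-P$. This gives (6), by the accounting familiar from prophet inequalities.

For (7), write $X_i=X_i(\theta_i)\ge X_i(0)\ge0$. By (G2) and Lemma 4, welfare minus utilities equals
$$\mathbb E\Big[\max_iX_i-\sum_i\big((X_i-Z_i)^+-(X_i(0)-Z_i)^+\big)\Big].$$
If $i$ maximizes $X_i$, the expression in brackets is $\max(Z_i,X_i(0))\ge\max_jX_j(0)$. Apply (G2) again. ∎

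## 6. Upper bounds on the value of monitoring

### 6.1 The bound in Theorem 2

Write $v=a(\theta,\rho)+d(s)$, where $d=v(0,\cdot)\ge0$. Take any feasible monitored direct mechanism. For bidder $i$'s report $r$, let $P_i(r)$ be her expected payment, and let $y_i(r)$ be her expected discounted reward from $d_i$.

Without monitoring, run the same allocation rule on *simulated* private experience. Draw each simulated transition from its conditional law given the simulated current state and the observed next public state. Public transitions do not depend on private states, so the simulated process has the original law.

Let $y_i'(r)\ge0$ be the bidder's expected discounted reward from $d_i$ at her true states under this rule. It does not depend on her true type. Charge her the present value $P_i(r)-y_i(r)+y_i'(r)$ at the start, and nothing later.

Every type's utility from every report is unchanged, so the new mechanism is incentive compatible and individually rational. Later continuation utilities are nonnegative too, since $v\ge0$. Revenue falls by at most $\sum_i\mathbb Ey_i\le W(d)$. With (7),
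$$\mathrm{Mon}\le\mathrm{Opt}+W(d)\le2\,\mathrm{Opt}.\qquad∎$$

### 6.2 Parts 1 and 2 of Theorem 3

Let $Y_i=X^{b_i}$, so that $X_i(y)\ge yY_i$. Fix any $R>\mathrm{RE}$ and put $\lambda=4R$.

**Step 1: two consequences of (6).** Taking $\beta=0$ gives $\Pr(\max_i\theta_iY_i>c)\le R/c$. By independence,
$$\sum_i\Pr(\theta_iY_i>c)\le-\ln(1-R/c)\le 2R/c\qquad(c\ge2R).\tag{8}$$
Letting $c\uparrow\lambda$ also gives $\lambda\sum_i\Pr(\theta_iY_i\ge\lambda)\le2R$.

Next take $c=2R$. The right side of (6) is a convex combination of $2R$ and the sum, and it is less than $R$. Hence
$$\sum_iq_i(\beta_i)\,\mathbb E(\beta_iY_i-2R)^+\le R\qquad\text{for all }\beta.\tag{9}$$

**Step 2: a bound on monitored revenue.** We claim that
$$\mathrm{Mon}\le5R+\sum_i\mathbb E\,\Pi_i(Y_i),\qquad\text{where }\ \Pi_i(y)=\sup_{\beta\ge0}q_i(\beta)(\beta y-\lambda)^+.\tag{10}$$

We use Myerson's ironing bound [M81] in its quantile form [BR89], which holds for general distributions [MoS10]. Write $\theta$ as a nonincreasing function of a uniform quantile $\zeta$. Let $\bar r$ be the least nondecreasing concave function on $[0,1]$ lying above all points $(q(\beta),\beta q(\beta))$, $\beta\ge0$. Let $\varphi=\bar r'(\zeta)\ge0$. Then every incentive compatible, individually rational one-parameter mechanism with allocation $x(\theta)\ge0$ has expected payment at most $\mathbb E[\varphi\,x(\theta)]$.

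In a monitored mechanism, subtract a bidder's expected reward from $d_i$ from her payment. This gives a one-parameter mechanism whose allocation is her expected discounted reward from $b_i$. Apply the ironing bound, and then (G2) conditional on the quantiles:
$$\mathrm{Mon}\le W(d)+\mathbb E\max_i\varphi_iY_i\le R+\lambda+\sum_i\mathbb E(\varphi_iY_i-\lambda)^+.$$
The last step uses (7).

For $y>0$, the increasing line $\zeta\mapsto(\Pi(y)+\lambda\zeta)/y$ lies above all the points defining $\bar r$, and hence above $\bar r$. Since $\bar r(0)=0$,
$$\mathbb E(\varphi y-\lambda)^+=\max_\zeta\,[y\bar r(\zeta)-\lambda\zeta]\le\Pi(y).$$
This proves (10).

**Step 3: price levels.** Fix a bidder whose type is not almost surely zero; the others contribute nothing to (10). Put $r(\beta)=\beta q(\beta)$ and $r^*=\max r$. For $j\ge0$ define
$$\beta_j=\max\{\beta:\ r(\beta)\ge2^{-j}r^*\},\qquad r_j=r(\beta_j),$$
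and put $\beta_{-1}=0$. These maxima exist because $r$ is upper semicontinuous with bounded support.

The $\beta_j$ are nondecreasing. The $r_j$ are nonincreasing, since $\beta_{j+1}>\beta_j$ implies $r_{j+1}<2^{-j}r^*\le r_j$. Also $r(\beta)\le2r_j$ whenever $\beta>\beta_{j-1}$.

Define disjoint events and their contributions by
$$E_j=\{\beta_{j-1}Y<\lambda\le\beta_jY\},\qquad a_j=r_j\,\mathbb E[Y;E_j].$$
On $E_j$, every $\beta$ with $\beta Y>\lambda$ exceeds $\beta_{j-1}$, so $\Pi(Y)\le2r_jY$. Outside all the $E_j$, every such $\beta$ exceeds all the $\beta_j$, so $r(\beta)=0$. Therefore
$$\mathbb E\,\Pi(Y)\le2\sum_ja_j.\tag{11}$$

On $E_j$ we have $\beta_jY\le2(\beta_jY-2R)$. So (9) gives:

> (∗) Any selection of at most one level per bidder contributes at most $2R$ in total.

Fix $L>0$. Call level $j$ *short* if $j\ge1$ and $\beta_j\le e^L\beta_{j-1}$, and *long* otherwise.

**Step 4: short levels.** On a short level's event, $\lambda\le\beta_jY\le e^L\lambda$. So on that event
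$$r_jY\le\mathbb E_\theta\big[\min(\theta Y,e^L\lambda);\ \theta Y\ge\lambda\big].$$
By disjointness and (8), all short levels of all bidders contribute at most
$$\sum_i\Big[\lambda\Pr(\theta_iY_i\ge\lambda)+\int_\lambda^{e^L\lambda}\Pr(\theta_iY_i>c)\,dc\Big]\le2R(1+L).\tag{12}$$

**Step 5: long levels, bounded using $k$.** Let $j^*$ be a bidder's first level with $q(\beta_{j^*})\le1/k$, if there is one. Then
$$\sum_{j\ge j^*}a_j\le r_{j^*}\mathbb EY\le q(\beta_{j^*})\,\mathbb E(\beta_{j^*}Y-2R)^++2R/k.$$
By (9), these tails total at most $3R$ over all bidders.

At a long level $j\ge1$ we have $q(\beta_j)<e^{-L}q(\beta_{j-1})$, because $r_j\le r_{j-1}$. So each bidder has at most $1+(\ln k)/L$ long levels with $q(\beta_j)>1/k$. By (∗), all long levels contribute at most $5R+2R(\ln k)/L$.

**Step 6: long levels, bounded using $\delta$.** Put $y^*=G^b(s_0)$. Then $Y\le y^*$ and $\Pr(Y=y^*)\ge1-\delta$. If $\beta_jy^*<\lambda$ for all $j$, every $a_j$ is zero.

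Otherwise let $j_0$ be the first level with $\beta_{j_0}y^*\ge\lambda$. Earlier levels contribute nothing, and $a_{j_0}\ge(1-\delta)y^*r_{j_0}$.

Consider the levels $j>j_0$ with $\beta_{j-1}\ge\beta_{j_0}/(1-\delta)$. On their events, $Y<\lambda/\beta_{j-1}\le(1-\delta)y^*$. Together they contribute at most $(1-\delta)y^*r_{j_0}\le a_{j_0}$.

Each long level multiplies $\beta$ by more than $e^L$. So at most $1+L^{-1}\ln\frac1{1-\delta}$ other long levels lie above $j_0$. By (∗), all long levels contribute at most $6R+2RL^{-1}\ln\frac1{1-\delta}$.

**Step 7: conclusion.** Steps 5 and 6 bound the long levels by $6R+2R(\ln N)/L$. With (10), (11) and (12),
$$\mathrm{Mon}\le21R+4R\Big(L+\frac{\ln N}{L}\Big).$$
Take $L=\sqrt{\ln N}$, or let $L\downarrow0$ if $N=1$. Then let $R\downarrow\mathrm{RE}$. This proves part 1.

For part 2, we have $\Pi(Y)\le r_0Y$ on $E_0$. Off $E_0$, if $Y>0$, then $\lambda/Y>\beta_0$, and the hypothesis gives $\Pi(Y)\le Yr(\lambda/Y)=\lambda q(\lambda/Y)$. After taking expectations and summing over bidders, these two terms are each at most $2R$, by (∗) and Step 1. So (10) gives $\mathrm{Mon}\le9R$. ∎

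## 7. Matching lower bounds

All our examples have the following form. A bidder's first use is worthless and privately reveals a signal $\sigma$ from a finite set. Every later use is worth $v(\theta,\sigma)$. The public state records whether the first use has occurred. We start with finitely many types and pass to densities in Section 7.3.

Fix any feasible mechanism without monitoring, and one bidder. Conditional on $(\theta,\sigma)$, let $x(\theta,\sigma)\in[0,\delta]$ be her expected discounted number of later uses. Let $P(\theta,\sigma)$ be her expected payment. Define
$$\Phi_\theta(y)=\max_\sigma\,[\,y\,x(\theta,\sigma)-P(\theta,\sigma)\,].$$
This function is convex, with slopes in $[0,1]$.

She can imitate any type and then any signal, choosing the latter after seeing her true signal. So her utility satisfies
$$U(\theta)=\mathbb E\,\Phi_\theta(v(\theta,\sigma))\ge0,\qquad U(\theta)\ge\mathbb E\,\Phi_{\theta'}(v(\theta,\sigma)).\tag{13}$$
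Moreover, $x(\theta,\sigma)$ is a subgradient of $\Phi_\theta$ at $v(\theta,\sigma)$.

Adding bidders whose values are identically zero does not raise revenue. We use such bidders to reach any prescribed $k$.

### 7.1 Tightness of Theorem 2

Use one bidder with $v=\theta+\sigma$, and let $M>1$. Let $\sigma=M$ with probability $1/M$, and $\sigma=0$ otherwise. Let $\theta=M^2$ with probability $M^{-2}$, and $\theta=0$ otherwise.

With monitoring, give away the first use. If $\sigma=M$, sell all later uses at price $M$. If $\sigma=0$, sell them at price $M^2$ provided she reported $\theta\ge M^2$. This is truthful and earns $\delta(2-1/M)$.

Without monitoring, put $x=x(0,M)$. Type 0 pays at most her expected value, which is $x$. By (13),
$$U(M^2)\ge\mathbb E[\Phi_0(M^2+\sigma)-\Phi_0(\sigma)]\ge\Phi_0(M^2)-\Phi_0(M)\ge(M^2-M)x.$$
Revenue is therefore at most
$$x+M^{-2}\big[\delta(M^2+1)-(M^2-M)x\big]\le\delta(1+M^{-1}+M^{-2}).$$
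The ratio tends to 2 as $M\to\infty$.

### 7.2 Parts 3 and 4 of Theorem 3

For an integer $J\ge1$, set $K=2^{J+3}$ and $N_J=K^{2J}$. For $1\le j\le J$, set
$$m_j=2^{j+2},\quad \sigma_j=K^{-j},\quad\theta_j=m_jK^j,\quad\mu_j=K^{2(j-J-1)},\quad f_j=\frac1{N_J\mu_jm_j}=\frac{K^{2-2j}}{m_j}.$$
Use $N_J$ identically distributed bidders with $v=\theta\sigma$. The signal is $\sigma_j$ with probability $\mu_j$, and 0 otherwise. The type is $\theta_j$ with probability $f_j$, and $\theta_0=0$ with the remaining probability $f_0\ge3/4$. Note that
$$\theta_j\sigma_j=m_j,\qquad\theta_j\sigma_l\le\tfrac12\ \ (l>j),\qquad\sum_{l<j}\mu_l\theta_j\sigma_l\le\frac2K\,\mu_jm_j.\tag{14}$$

**Revenue with monitoring.** Suppose $\delta\ge1-1/N_J$. Try the bidders in order, for one free period each. Stop at the first bidder who has signal $\sigma_j$ and reported a type at least $\theta_j$, for some $j\ge1$. Sell her all remaining periods at price $m_j$. This is truthful.

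A given bidder succeeds with probability at most $2\sum_j\mu_jf_j\le1/(2N_J)$. So each bidder is reached with probability at least $1/2$. If reached, she yields an expected per-period price of at least $\sum_j\mu_jf_jm_j=J/N_J$. The remaining periods have total weight at least $\delta^{N_J}\ge1/4$. Hence
$$\mathrm{Mon}\ge J/8.$$

**Revenue without monitoring.** We show that every bidder satisfies
$$\mathbb EP\le3/N_J+\mathbb Ex.\tag{15}$$
Write $U_j=U(\theta_j)$ and $\Phi_j=\Phi_{\theta_j}$. For $1\le j\le J$, put $x_j=x(\theta_j,\sigma_j)$ and
$$u_j=\frac{U_j}{\mu_jm_j},\qquad\omega_j=\frac{\Phi_j(m_j)-\Phi_j(0)}{m_j},\qquad\kappa_j=\frac{\sum_{l>j}\mu_l\,x(\theta_j,\sigma_l)}{\mu_jm_j}.$$

Type 0 can imitate $\theta_j$, so $\Phi_j(0)\le U_0$. Convexity gives $\Phi_j(\theta_j\sigma_l)-\Phi_j(0)\le\theta_j\sigma_l\,x(\theta_j,\sigma_l)$. Use this for $l\ne j$ in the equality in (13). By (14),
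$$u_j\le N_Jf_jU_0+\omega_j+2/K+\kappa_j/2.\tag{16}$$

For $j<J$, type $\theta_{j+1}$ can imitate $\theta_j$. Since $U_j\ge0$ and $\Phi_j$ is nondecreasing,
$$\begin{aligned}U_{j+1}&\ge\mathbb E[\Phi_j(\theta_{j+1}\sigma)-\Phi_j(\theta_j\sigma)]\\&\ge\mu_{j+1}[\Phi_j(2m_j)-\Phi_j(1/2)]\\&\ge\mu_{j+1}[m_jx_j+m_j\omega_j-1/2].\end{aligned}$$
Thus
$$x_j+\omega_j\le2u_{j+1}+1/(2m_j).\tag{17}$$
Define $u_{J+1}=1$. Then (17) also holds for $j=J$, because $x_J,\omega_J\le1$.

Let $P_j$ be type $\theta_j$'s expected payment, which is her expected value minus $U_j$. By (14), and then by (16) and (17),
$$\begin{aligned}N_Jf_jP_j&\le x_j+2/K+\kappa_j/2-u_j\\&\le2(u_{j+1}-u_j)+N_Jf_jU_0+4/K+\kappa_j+1/(2m_j).\end{aligned}$$

Now sum over $j$. The first terms telescope to at most 2. Type 0 pays $-U_0$, and $f_0\ge\sum_{j\ge1}f_j$, so her contribution offsets the terms in $U_0$. Also $\sum_j\kappa_j\le N_J\mathbb Ex$, $4J/K\le1/4$, and $\sum_j1/(2m_j)\le1/8$. This proves (15).

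Total discounted use is at most 1. Summing (15) over the bidders gives $\mathrm{Opt}\le4$, so $\mathrm{Mon}/\mathrm{Opt}\ge J/32$.

Given $N$, choose the largest integer $J\ge0$ with $2^{2J(J+3)}\le N$. Maximality gives $2(J+1)(J+4)>\log_2N$, and hence $J>\sqrt{\frac12\log_2N}-\frac52$. This proves part 3; if $J=0$ the claimed bound is trivial.

For part 4, use one such bidder, with value $\theta\sigma-1$ for each later use. Her incentives are those above with $P+x$ in place of $P$, so (15) gives $\mathrm{Opt}\le3/N_J$. With monitoring, the prices $m_j-1$ earn at least $\delta J/(2N_J)$. The ratio is at least $\delta J/6$, which is unbounded.

### 7.3 Positive densities

Fix one of these examples, with largest type $\overline\theta$. Perturb each type independently. With probability $1-\epsilon$, add a uniform variable on $[0,\epsilon]$. Otherwise, replace the type by a uniform variable on $[0,\overline\theta+1]$.

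The monitored mechanisms above are truthful for all real types. Their revenues converge to the original revenues as $\epsilon\to0$.

Given any feasible mechanism without monitoring for the perturbed types, average $x$ and $P$ conditional on the original type and the signal. The inequalities behind (13) form a finite linear system in these averages. It consists of the bounds $0\le x\le\delta$, one participation constraint per type, and one incentive constraint for each pair of types and each map from signals to signals. The averages satisfy this system up to an additive $O(\epsilon)$, uniformly over mechanisms.

Our bounds on $\mathbb EP$ in Section 7.1 and on $\mathbb EP-\mathbb Ex$ in (15) used only this system. By linear programming duality, relaxing its constraints by $O(\epsilon)$ raises these bounds by $O(\epsilon)$. So all the ratios persist up to an arbitrarily small error. In part 3 the strict inequality for $J$ absorbs this error. This completes the proofs of Theorems 2 and 3. ∎

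## References

- [BL19] M. Battaglini, R. Lamba. Optimal dynamic contracting: the first-order approach and beyond. *Theoretical Economics* 14, 2019.
- [BR89] J. Bulow, J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy* 97, 1989.
- [CDW16] Y. Cai, N. Devanur, S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. STOC 2016.
- [ES07] P. Eső, B. Szentes. Optimal information disclosure in auctions and the handicap auction. *Review of Economic Studies* 74, 2007.
- [ES17] P. Eső, B. Szentes. Dynamic contracting: an irrelevance theorem. *Theoretical Economics* 12, 2017.
- [G79] J. Gittins. Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B* 41, 1979.
- [KLN10] S. Kakade, I. Lobel, H. Nazerzadeh. An optimal dynamic mechanism for multi-armed bandit processes. arXiv:1001.4598.
- [KLN13] S. Kakade, I. Lobel, H. Nazerzadeh. Optimal dynamic mechanism design and the virtual-pivot mechanism. *Operations Research* 61, 2013.
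- [KrS15] T. Kruse, P. Strack. Optimal stopping with private information. *Journal of Economic Theory* 159, 2015.
- [KS15] D. Krähmer, R. Strausz. Ex post information rents in sequential screening. *Games and Economic Behavior* 90, 2015.
- [KWW16] R. Kleinberg, B. Waggoner, E. G. Weyl. Descending price optimally coordinates search. arXiv:1603.07682.
- [M81] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.
- [MoS10] P. Monteiro, B. Svaiter. Optimal auction with a general distribution: virtual valuation without densities. *Journal of Mathematical Economics* 46, 2010.
- [MS02] P. Milgrom, I. Segal. Envelope theorems for arbitrary choice sets. *Econometrica* 70, 2002.
- [PST14] A. Pavan, I. Segal, J. Toikka. Dynamic mechanism design: a Myersonian approach. *Econometrica* 82, 2014.
- [W80] P. Whittle. Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society B* 42, 1980.
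- [W92] R. Weber. On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2, 1992.
- [Y15] A. C.-C. Yao. An n-to-1 bidder reduction for multi-item auctions and its applications. SODA 2015.
- [Y26] F. Yang. Screening frontiers. arXiv:2602.20087.
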